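\documentclass[leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}

\def\eps{\varepsilon}
\def\C{{\mathbf C}}
\def\R{{\mathbf R}}
\def\Sch{{\mathcal S}}
\def\O{\mathcal O}
\def\Ot{\widetilde{\mathcal O}}
\def\Op{{\mathcal O}_{\rm pol}}
\def\Hc{{\mathcal H}}
\def\Uc{{\mathcal U}}
\def\Wc{{\mathcal W}}
\def\Mc{{\mathcal M}}
\def\Nc{{\mathcal N}}
\def\Pc{{\mathcal P}}
\def\Ec{{\mathcal E}}
\def\ff{{\mathsf f}}
\def\Id{{\rm Id}}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
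\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}

\begin{document}

\title{Nonlinear Coherent States through a Conical Intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the semi-classical limit of two coupled cubic Schr\"odinger
equations in dimension at most three, at the coupling which is critical
for coherent states. A wave packet is sent onto a point where the
eigenvalues of the potential cross. We describe the solution up to
times of order one after the crossing: it splits, according to the
Landau--Zener formula, into two packets whose envelopes solve decoupled
nonlinear equations. At a conical point, the packet which does not
change level acquires a logarithmically large quadratic phase. This
makes it asymptotically linear, with one exception: on the upper level
of an isotropic Weyl point, it focuses and is transformed by the
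scattering operator of the two-dimensional cubic equation.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the limit $\eps\to0$ in the system
\begin{equation}\label{eq:NLS}
i\eps\partial_t\psi^\eps+\frac{\eps^2}{2}\Delta\psi^\eps
=V^\eps(x)\psi^\eps+\Lambda\eps^{1+d/2}|\psi^\eps|^2\psi^\eps,
\qquad x\in\R^d,\quad 1\le d\le3,
\end{equation}
where $\Lambda\in\R$, $\psi^\eps$ takes its values in $\C^2$, and
$|\cdot|$ is the Hermitian norm. The power of $\eps$ in the last term is
the critical one for coherent states \cite{CF1}: the center of a packet
follows a classical trajectory, while its envelope solves a nonlinear
equation. With $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ the Pauli matrices,
the potential is
\[
V^\eps(x)=v(x)\Id+\bigl(w(x)+\sqrt\eps\,c\bigr)\cdot\sigma,\qquad c\in\R^3 .
\]
For $c=0$, its eigenvalues $v\pm|w|$ cross where $w$ vanishes. The
parameter $c$ allows us to include avoided crossings with a gap of
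critical size.

\begin{assumption}\label{hyp:V}
$(1)$ The functions $v:\R^d\to\R$ and $w:\R^d\to\R^3$ are smooth, and
their derivatives of order at least one are bounded.\\
$(2)$ We have $w(0)=0$, and we are given $\xi_0\in\R^d$ such that
$dw(0)\xi_0=r\omega$, with $r>0$ and $|\omega|=1$.
\end{assumption}

No gap condition is imposed, even at infinity. The packet will reach the
point $x=0$ at time $t=0$, with momentum $\xi_0$.

\begin{example}\label{ex:avoided}
For $d=1$, $V^\eps=x\sigma_3+c_1\sqrt\eps\,\sigma_1$ is the standard avoided
crossing.
\end{example}

\begin{example}\label{ex:conical}
For $d=2$ or $3$, $V=x_1\sigma_3+x_2\sigma_1$ is the standard conical
intersection. Here $dw(0)$ has rank two, which is the generic case for
real symmetric potentials.
\end{example}

\begin{example}\label{ex:Weyl}
For $d=3$, $V=x\cdot\sigma$ has an isotropic Weyl point. Here $dw(0)$ has
rank three, as for a spin near a nondegenerate zero of a magnetic field.
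\end{example}

When the eigenvalues stay apart, a nonlinear coherent state remains in
its eigenspace. This was proved by R.~Carles and C.~Fermanian Kammerer
for $d=1$ \cite{CF2}, and by L.~Hari for $d=2,3$ \cite{Hari1}. For
$\Lambda=0$, the passage of wave packets through crossings was described
by G.~Hagedorn \cite{Hag}, by G.~Hagedorn and A.~Joye \cite{HJ}, and for
general profiles by C.~Fermanian Kammerer, S.~Gamble and L.~Hari
\cite{FGH} (see also \cite{Cur}). The only nonlinear result of this kind
known to us is due to L.~Hari \cite{Hari2}. It treats
Example~\ref{ex:avoided} with $\Lambda$ small, up to the time
$t=\eps^{1/2-\gamma}$, $\gamma<1/6$, and it leaves open the description of
the solution for positive times of order one. We obtain this
description, both for that model and for true crossings in dimensions
two and three.

\subsection{The ansatz}

The index $j\in\{+,-\}$ is identified with $\pm1$. The trajectories
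through a crossing are well known (see \cite{Hag,FGH}). We label them so
that they are smooth; the proof is recalled in Appendix~\ref{app:traj}.

\begin{lemma}\label{lem:traj}
Near $t=0$, there is a unique smooth curve $x_j$ such that
\[
\ddot x_j=-\nabla\bigl(v+j\sgn(t)|w|\bigr)(x_j)\quad(t\ne0),\qquad
x_j(0)=0,\quad \dot x_j(0)=\xi_0 .
\]
The functions $g_j=\sgn(t)|w(x_j)|$ and $n_j=w(x_j)/g_j$ are smooth, with
$g_j(t)=rt+\O(t^2)$ and $n_j(0)=\omega$.
\end{lemma}

These curves extend until they meet $\{w=0\}$ again. We fix an incoming
index $\iota$: the packet arrives on the upper level if $\iota=-$, and on
the lower level if $\iota=+$. We also fix $T_0,T>0$ such that
\[
w(x_\iota(t))\neq0\ \text{ on }[-T_0,0),\qquad
w(x_\pm(t))\neq0\ \text{ on }(0,T].
\]
For $t>0$, the index $\iota$ corresponds to the packet which has changed
level, and $-\iota$ to the one which has not.

Choose $R_0\in SU(2)$ with $R_0\sigma_3R_0^*=\omega\cdot\sigma$, and define
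the parallel transport by
\[
i\dot R_j=\tfrac12\bigl((n_j\times\dot n_j)\cdot\sigma\bigr)R_j,\qquad R_j(0)=R_0 .
\]
Since $(n_j\times\dot n_j)\times n_j=\dot n_j$, we have
$R_j\sigma_3R_j^*=n_j\cdot\sigma$. Thus, if $(e_+,e_-)$ is the canonical
basis of $\C^2$, then $\chi_j(t)=R_j(t)e_j$ is an eigenvector of
$V^0(x_j(t))$ for the eigenvalue $v(x_j)+jg_j$. We set $\xi_j=\dot x_j$ and
\begin{align*}
S_j(t)&=\int_0^t\Bigl(\tfrac12|\xi_j|^2-v(x_j)-jg_j-j\sqrt\eps\,n_j\cdot c\Bigr)dt',\\
\Wc_j[U](t,x)&=\eps^{-d/4}e^{i(S_j(t)+\xi_j(t)\cdot(x-x_j(t)))/\eps}\,
U\Bigl(t,\frac{x-x_j(t)}{\sqrt\eps}\Bigr).
\end{align*}

The crossing is encoded in two affine functions $\eta_0:\R^d\to\R$ and
$z_0:\R^d\to\C$, defined by
\[
R_0^*\bigl((dw(0)y+c)\cdot\sigma\bigr)R_0=\sqrt r\,\Hc(\eta_0(y),z_0(y)),
\qquad \Hc(s,z)=\begin{pmatrix}s&\bar z\\ z&-s\end{pmatrix}.
\]
We put
\[
\nu_0=\tfrac12|z_0|^2,\qquad
\Omega=\nabla^2\nu_0=r^{-1}dw(0)^T(\Id-\omega\omega^T)dw(0),\qquad
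L=\ln(r/\eps).
\]
The matrix $\Omega$ is nonnegative, and its rank is that of $dw(0)$ minus one.

The envelope equation along $x_j$ is
\begin{equation}\label{eq:env}
i\partial_tu+\tfrac12\Delta u=P_j(t,y)u+\Lambda|u|^2u,\qquad
P_j=\tfrac12\nabla_x^2\lambda_j(t,x_j)y\cdot y+j\frac{\rho_j(t,y)}{g_j(t)},
\end{equation}
where
\[
\lambda_j(t,x)=v(x)+j\,n_j(t)\cdot w(x),\qquad
\rho_j(t,y)=\tfrac12\bigl|n_j\times(dw(x_j)y+c)\bigr|^2 .
\]
For $c=0$, $P_j$ is the quadratic term in the Taylor expansion of the
eigenvalue at $x_j(t)$. Since $\rho_j(0,y)=r\nu_0(y)$, we have
\begin{equation}\label{eq:P0}
P_j(t,y)=j\,\nu_0(y)/t+P_j^0(t,y),
\end{equation}
where $P_j^0$ is a real polynomial of degree at most two in $y$, with
smooth coefficients. As in the linear case \cite{FGH}, the singular term
produces a logarithmic phase.

\begin{definition}
An \emph{envelope} of index $j$, on $[-T_0,0)$ or on $(0,T]$, is a solution
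$u$ of \eqref{eq:env} such that $\tilde u=e^{ij\nu_0\ln|t|}u$ is continuous
with values in $\Sch(\R^d)$, up to and including $t=0$. Its \emph{trace}
is $\tilde u(0)$.
\end{definition}

An envelope is determined by its trace (see \S\ref{sec:ODE}). With
$\nu=|z|^2/2$, the Landau--Zener coefficients are
\begin{equation}\label{eq:ab}
a(z)=e^{-\pi\nu},\qquad
b_+(z)=-\frac{\sqrt\pi\,e^{i\pi/4}\,2^{i\nu}e^{-\pi\nu/2}}{\Gamma(1+i\nu)}\,z,
\qquad b_-=-\overline{b_+}.
\end{equation}
Given $u_0\in\Sch(\R^d)$, we consider three envelopes:
\begin{itemize}
\item $u^{\rm in}$ on $[-T_0,0)$, of index $\iota$, with
$u^{\rm in}(-T_0)=u_0$. Its trace is denoted by $f$.
\item $u_\iota$ on $(0,T]$, of index $\iota$, with trace $f_\iota=a(z_0)f$.
\item $u_{-\iota}$ on $(0,T]$, of index $-\iota$, with trace
$e^{i\iota L\nu_0}f_{-\iota}$, where
$f_{-\iota}=b_\iota(z_0)e^{i\iota\eta_0^2}f$.
\end{itemize}
Only the third one depends on $\eps$. The factor $e^{i\iota L\nu_0}$ acts as
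a lens, whose focal length is of order $1/L$. It is convergent on the
upper level and divergent on the lower one.

We call \emph{stigmatic} the case where $d=3$, $\iota=-$, and $\Omega$ has a
double positive eigenvalue. We then use orthonormal coordinates
$y=(y',y_3)$ with $\ker\Omega=\{y'=0\}$, set
$H_\perp=\frac12(-\Delta_{y'}+|y'|^2)$, and define
\begin{equation}\label{eq:S}
{\mathbf S}f_{-\iota}=e^{i\pi H_\perp}\varphi(\pi),\quad\text{where}\quad
i\partial_\tau\varphi=H_\perp\varphi+\Lambda|\varphi|^2\varphi,\quad
\varphi(0)=f_{-\iota}.
\end{equation}

\begin{assumption}\label{hyp:env}
$(1)$ \emph{No blow-up in the limiting equations.} The envelopes
$u^{\rm in}$ and $u_\iota$ exist. If $\Omega=0$, so does the envelope of index
$-\iota$ with trace $f_{-\iota}$. In the stigmatic case, \eqref{eq:S} has a
solution in $C([0,\pi];\Sch(\R^3))$.\\
$(2)$ \emph{No conjugate point after a Weyl point.} If $dw(0)$ has rank
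three, no nonzero solution of $\ddot Y+\nabla_y^2P_{-\iota}(t)Y=0$ vanishes
both at $t=0$ and at some time in $(0,T]$.
\end{assumption}

\begin{lemma}\label{lem:global}
If $\Lambda\ge0$ or $d=1$, then point $(1)$ holds for every $u_0\in\Sch(\R^d)$.
\end{lemma}

This is proved in Appendix~\ref{app:global}. Point $(2)$ is void if $d\le2$
or if the potential is real, and it always holds for $T$ small, by
\eqref{eq:AB} below. In Example~\ref{ex:Weyl}, $x_j=g_j\omega$ with
$g_j=rt-jt^2/2$, and the solutions which vanish at $t=0$ are spanned by
$t\omega$ and $g_{-\iota}(t)e$, $e\perp\omega$. So point $(2)$ is no
restriction there.

\subsection{The results}

We write $\|\psi\|_{H^1_\eps}=\|\psi\|_{L^2}+\|\eps\nabla\psi\|_{L^2}$. The
initial datum is a coherent state polarized along one eigenvector:
\begin{equation}\label{eq:data}
\psi^\eps(-T_0)=\Wc_\iota[u_0\chi_\iota](-T_0)+r_0^\eps,\qquad
r_0^\eps\in H^2(\R^d),\quad\|r_0^\eps\|_{H^1_\eps}=\O(\sqrt\eps).
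\end{equation}

\begin{theorem}\label{thm:main}
Under Assumptions~\ref{hyp:V} and~\ref{hyp:env}, there are $\eps_0,C,N>0$
such that for $0<\eps\le\eps_0$, the envelope $u_{-\iota}$ exists on $(0,T]$,
and \eqref{eq:NLS}, \eqref{eq:data} has a unique solution
$\psi^\eps\in C([-T_0,T];H^2)$. For $-T_0\le t<0$,
\[
\bigl\|\psi^\eps(t)-\Wc_\iota[u^{\rm in}\chi_\iota](t)\bigr\|_{L^2}
\le CL^N\frac{\sqrt\eps}{|t|+\sqrt\eps},
\]
and for $0<t\le T$,
\[
\bigl\|\psi^\eps(t)-\Wc_+[u_+\chi_+](t)-\Wc_-[u_-\chi_-](t)\bigr\|_{L^2}
\le CL^N\Bigl(\eps^{1/4}+\frac{\sqrt\eps}{t+\sqrt\eps}\Bigr).
\]
\end{theorem}

The packet which changes level therefore carries the mass
$\int e^{-\pi|z_0|^2}|f|^2dy$. The rule which gives the outgoing traces is
the linear one of \cite{Hag,FGH}, applied to the trace $f$ of a nonlinear
envelope. The term $\eps^{1/4}$ is the length of the time interval during
which the outgoing packets overlap. The proof provides a more elaborate
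approximation, whose error is $\O(L^N\sqrt\eps)$ in $H^1_\eps$ on the whole
of $[-T_0,T]$, transition layer included.

It remains to understand $u_{-\iota}$ as $\eps\to0$. If $\Omega=0$, as in
Example~\ref{ex:avoided}, then $\nu_0$ is constant, and $u_{-\iota}$ is a
fixed nonlinear envelope, up to a constant phase. At a conical point the
answer is different. Denote by $\Uc^\eps(t)\phi$ the solution of the
\emph{linear} equation (\eqref{eq:env} with $j=-\iota$ and $\Lambda=0$) with
trace $e^{i\iota L\nu_0}\phi$. The operator $\Uc^\eps(t)$ is unitary on $L^2$.

\begin{theorem}\label{thm:lens}
In the setting of Theorem~\ref{thm:main}, suppose that $dw(0)$ has rank at
least two.\\
$(1)$ Outside the stigmatic case, the packet which does not change level
is asymptotically linear, whatever the sign and the size of $\Lambda$:
\[
\sup_{0<t\le T}\|u_{-\iota}(t)-\Uc^\eps(t)f_{-\iota}\|_{L^2}\le C\,\frac{\ln L}{L}.
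\]
$(2)$ In the stigmatic case, for every $t_1\in(0,T]$,
\[
\lim_{\eps\to0}\ \sup_{t_1\le t\le T}
\|u_{-\iota}(t)-\Uc^\eps(t){\mathbf S}f_{-\iota}\|_{L^2}=0 .
\]
\end{theorem}

In Example~\ref{ex:Weyl}, $\Omega=r^{-1}(\Id-\omega\omega^T)$, so the second
case occurs for every packet arriving on the upper level.

\begin{remark}
By the lens transform, $\mathbf S$ is the scattering operator of
$i\partial_tu+\frac12\Delta_{y'}u=\Lambda|u|^2u$ on $\R^2$, conjugated by the
Fourier transform in $y'$, with $y_3$ as a parameter. It is not the
identity when $\Lambda\ne0$: for $\phi\in\Sch$ and real $\alpha\to0$, Duhamel's
formula gives
\[
\<{\mathbf S}(\alpha\phi)-\alpha\phi,\phi\>_{L^2}
=-i\Lambda\alpha^3\int_0^\pi\|e^{-i\tau H_\perp}\phi\|_{L^4}^4d\tau+\O(\alpha^5).
\]
Seen on the time scale one, the transition rule at an isotropic Weyl
point is thus nonlinear. The description of a critical focal point by a
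scattering operator is due to R.~Carles \cite{Ca1,Ca2}. There the focus
is caused by the data or by a harmonic potential; here the crossing
creates it.
\end{remark}

\subsection{Strategy of the proof}

Three difficulties have to be overcome. First, the Strichartz estimates
used in \cite{Hari1} rely on a gap, while an argument based on energy
estimates and Sobolev embedding would need an error of size
$\eps^{d/4}$. We show in Appendix~\ref{app:Strichartz} that dispersion holds,
without any gap, for times up to $\eps^{1/3}$. An error $o(\eps^{3d/20})$ is
then enough (Section~\ref{sec:stab}).

Second, this is still far smaller than the remainders of \cite{Hari2} and
\cite{FGH}; the latter is about $\eps^{1/14}$. These works match an inner
and an outer expansion. Instead, we replace the eigenvector by a
non-oscillating solution of the Landau--Zener system
(Section~\ref{sec:LZ}). The resulting packet is accurate all the way to
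$t=0$, with an error $\sqrt\eps$ up to logarithms
(Section~\ref{sec:consistency}). The interaction of the outgoing packets
is of order $\eps^{1/4}$, and is absorbed by a correction term
(Section~\ref{sec:sup}).

Third, the Sobolev norms of $u_{-\iota}$ grow like powers of $L$, and such
powers cannot be allowed in the exponent of Gronwall's lemma. We prove
in Section~\ref{sec:env} that $\int\|u_{-\iota}\|^2_{L^\infty}dt$ stays
bounded. Theorem~\ref{thm:lens} comes out of the same analysis.

\begin{notation}
We set $h=\sqrt\eps$, $D=-i\nabla$, $\<y\>=(1+|y|^2)^{1/2}$, and
\[
\mu(t)=\frac{h}{|t|+h},\qquad
\beta(t)=\ln\Bigl(1+\frac{h}{\sqrt r\,|t|}\Bigr),\qquad \ell(t)=L+|\ln|t||.
\]
Implicit constants are independent of $t$ and of $\eps$, which is small.
We write $X=\Ot(Y)$ if $|X|\lesssim L^NY$ for some $N$. For a function of
$y$, $F=\Op(Y)$ means $|\partial_y^\alpha F|\le C_\alpha\<y\>^{N_\alpha}Y$
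for all $\alpha$. On $[-T_0,T]$,
\begin{equation}\label{eq:weights}
h\lesssim\mu\lesssim\beta\lesssim\ell,\qquad \min(1,\beta)\lesssim\mu,\qquad
\int_{-T_0}^T\ell^N\beta\,dt=\Ot(h).
\end{equation}
The space $\Sigma^k$ has the norm $\|(|D|^2+|y|^2)^{k/2}\phi\|_{L^2}$, which is
equivalent to $\|\phi\|_{H^k}+\|\<y\>^k\phi\|_{L^2}$. The norm of
$W^{1,q}_\eps$ is defined like that of $H^1_\eps$. Finally,
\[
\Pc^\eps=i\partial_t+\tfrac\eps2\Delta-\eps^{-1}V^\eps ,
\]
so that \eqref{eq:NLS} reads
$\Pc^\eps\psi^\eps=\Lambda\eps^{d/2}|\psi^\eps|^2\psi^\eps$.
\end{notation}

\section{The family of Landau--Zener vectors}\label{sec:LZ}

We start from Zener's classical result \cite{Zen}; see also
\cite{FG}. Let $\nu=|z|^2/2$. The system $i\partial_sZ=\Hc(s,z)Z$ has unique
solutions $Z_j^{\rm in}$ and $Z_j^{\rm out}$ equal to
$e^{-ij(s^2/2+\nu\ln|s|)}e_j+o(1)$ as $s\to-\infty$ and $s\to+\infty$,
respectively, and
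\begin{equation}\label{eq:LZ}
Z_j^{\rm in}=a(z)Z_j^{\rm out}+b_j(z)Z_{-j}^{\rm out}.
\end{equation}
In our normalization, the values \eqref{eq:ab} for $j=+$ are read from the
asymptotics of the parabolic cylinder functions in the formula
\[
Z_+^{\rm in}=(1+i)^{i\nu}\Bigl(D_{-i\nu}(-(1+i)s),\
-\tfrac{1+i}{2}\,z\,D_{-1-i\nu}(-(1+i)s)\Bigr).
\]
The case $j=-$ follows, since $(Z_1,Z_2)\mapsto(-\bar Z_2,\bar Z_1)$ maps
solutions to solutions.

We keep each of these functions only on the half-line where it has a
single phase, and we remove that phase. For $\eta\in\R$, let
\[
m_j(s,\eta,z)=e^{ij\left(\frac12(s+\eta)^2+\nu\ln(1+|s|)\right)}\times
\begin{cases}Z_j^{\rm in}(s+\eta,z),&s<0,\\ Z_j^{\rm out}(s+\eta,z),&s>0.\end{cases}
\]
Then $|m_j|=1$, $m_j\to e_j$ as $|s|\to\infty$, and
\begin{gather}
i\partial_sm_j=\Bigl(\Hc(s+\eta,z)-j(s+\eta)-j\frac{\nu\sgn s}{1+|s|}\Bigr)m_j
\qquad(s\ne0),\label{eq:m}\\
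m_j(0^-,\eta,z)=a(z)\,m_j(0^+,\eta,z)+b_j(z)e^{ij\eta^2}m_{-j}(0^+,\eta,z).
\label{eq:connection}
\end{gather}

\begin{lemma}\label{lem:m}
On each side of $s=0$, $m_j$ is smooth up to $s=0$. For $l\in\{0,1\}$ and
every derivative $\partial^\alpha$ in $(\eta,\RE z,\IM z)$, there are $C,N$ such
that
\[
|\partial_s^l\partial^\alpha(m_j-e_j)|\le C\<s\>^{-1-l}(1+|\eta|+|z|)^N .
\]
\end{lemma}

\begin{proof}
By the symmetry above and by $(s,\eta,z)\mapsto-(s,\eta,z)$, we may take
$j=+$ and $s\ge0$. Write \eqref{eq:m} as $i\partial_sm=\mathcal Am$. It has the
formal solution $\sum_{k\ge0}(p_k,q_k)(1+s)^{-k}$, where $p_0=1$,
$q_{-1}=q_0=0$, and
\[
ikp_k=\bar zr_k,\qquad q_{k+1}=\frac z2p_k-r_k,\qquad
r_k=(\eta-1)q_k+\frac{\nu-i(k-1)}{2}q_{k-1}.
\]
The first relation is trivial for $k=0$, and all the coefficients are
polynomials in $(\eta,z,\bar z)$. Let $m^{(n)}$ be the sum over $k\le n$. The
remainder $E_n=(i\partial_s-\mathcal A)m^{(n)}$ and its derivatives
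$\partial^\alpha$ are $\O(\<s\>^{-n})$. Here and below, constants are
polynomial in $(\eta,z)$.

The propagator $\mathcal T(s,s')$ of the Hermitian matrix $\mathcal A$ is
unitary. For $\alpha\ne0$, $\partial^\alpha\mathcal A$ is bounded in $s$, so
Duhamel's formula gives
$\partial^\alpha\mathcal T(s,s')=\O(\<s'\>^{|\alpha|})$ for $0\le s\le s'$. For
$n\ge2$, the function
\[
m^{(n)}(s)-i\int_s^\infty\mathcal T(s,s')E_n(s')\,ds'
\]
solves \eqref{eq:m} and tends to $e_+$. By unitarity, it equals $m_+$. Hence
$\partial^\alpha(m_+-m^{(n)})=\O(\<s\>^{|\alpha|+1-n})$ for $n\ge|\alpha|+2$. By
the equation, a derivative in $s$ costs at most one more power of $\<s\>$.
It remains to take $n=|\alpha|+4$.
\end{proof}

The vectors $m_\pm(0^+,0,z)$ are orthonormal. By \eqref{eq:connection} and
Lemma~\ref{lem:m}, all the derivatives of $a$ and $b_j$ therefore grow at
most polynomially, and $f_\pm\in\Sch$.

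\section{Analysis of the envelopes}\label{sec:env}

\subsection{Reduction to a differential equation}\label{sec:ODE}

By \eqref{eq:P0}, equation \eqref{eq:env} is equivalent to
\begin{equation}\label{eq:tilde}
i\partial_t\tilde u=\tilde H_j(t)\tilde u+\Lambda|\tilde u|^2\tilde u,\qquad
\tilde H_j(t)=\tfrac12\bigl|D-j\ln|t|\,\nabla\nu_0\bigr|^2+P_j^0 .
\end{equation}
This Hamiltonian has degree two, with coefficients integrable in time.
Its classical flow from time $0$ is affine, symplectic and continuous in
$t$, and its linear part solves
\begin{equation}\label{eq:flow}
\dot Y=\Xi-j\ln|t|\,\Omega Y,\qquad
\dot\Xi=j\ln|t|\,\Omega\dot Y-\nabla_y^2P_j^0\,Y .
\end{equation}
We write $Y(t)=A(t)Y(0)+B(t)\Xi(0)$. These are the solutions of
$\ddot Y+\nabla_y^2P_jY=0$, so Assumption~\ref{hyp:env}(2) says that
$B(t)$ is invertible on $(0,T]$ for $j=-\iota$.

We use the standard properties of metaplectic operators
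\cite[Chapter~4]{Fol}. The propagator $\tilde\Uc_j(t)$ of $\tilde H_j$ from
time $0$ is the quantization of this flow. Together with its inverse, it
is bounded and strongly continuous on each $\Sigma^k$. We set
\[
\Uc_j(t)=e^{-ij\nu_0\ln|t|}\,\tilde\Uc_j(t),\qquad\text{so that}\qquad
\Uc^\eps(t)=\Uc_{-\iota}(t)e^{i\iota L\nu_0}.
\]
Multiplication by $e^{i\tau\nu_0}$ has norm $\O(\<\tau\>^k)$ on $\Sigma^k$. So
these operators and their inverses have norm $\O(\ell^{2k})$ on $\Sigma^k$.

With $O\in U(d)$ is associated a unitary operator $\Mc_O$ such that
\[
\Mc_O^*\,y\,\Mc_O=(\RE O)y+(\IM O)D .
\]
It commutes with $|D|^2+|y|^2$, and is strongly continuous in $O$. We put
$\Nc_O(\phi)=\Mc_O^{-1}(|\Mc_O\phi|^2\Mc_O\phi)$. As $d\le3$, Moser's inequality
gives
\begin{equation}\label{eq:tame}
\|\Nc_O(\phi)\|_{\Sigma^k}\lesssim\|\Mc_O\phi\|_{L^\infty}^2\|\phi\|_{\Sigma^k}
\lesssim\|\phi\|_{\Sigma^2}^2\|\phi\|_{\Sigma^k}.
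\end{equation}
For $k\ge2$, $\Nc_O$ is also Lipschitz on the balls of $\Sigma^k$. All these
bounds are uniform in $O$.

\begin{lemma}\label{lem:Iwasawa}
Let $\Uc$ be unitary, with $\Uc^*y\,\Uc=Ay+BD+y_0$, where $(A\ B)$ is the upper
half of a symplectic matrix. Then $Q=A+iB$ can be written $Q=GO$, with
$G\in GL_d(\R)$ and $O\in U(d)$. For any such factorization,
\[
\|\Uc\phi\|_{L^\infty}=|\det Q|^{-1/2}\|\Mc_O\phi\|_{L^\infty},\qquad
\Uc^{-1}(|\Uc\phi|^2\Uc\phi)=|\det Q|^{-1}\Nc_O(\phi).
\]
\end{lemma}

\begin{proof}
Since $AB^T$ is symmetric, $QQ^*=AA^T+BB^T$ is real and positive definite,
and we may take $G=(QQ^*)^{1/2}$. For any factorization,
$\mathcal V=\Uc\Mc_O^{-1}$ satisfies $\mathcal V^*y\mathcal V=Gy+y_0$. A unitary
operator which commutes with $y$ is a multiplication. So
$\mathcal V\phi(y)$ equals $|\det G|^{-1/2}\phi(G^{-1}(y-y_0))$, times a fixed
function of modulus one. Both identities follow.
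\end{proof}

Write each of the three envelopes as $u=\Uc(t)\ff(t)$, with $\Uc=\Uc_\iota$ for
$u^{\rm in}$ and $u_\iota$, and $\Uc=\Uc^\eps$ for $u_{-\iota}$. Then
\eqref{eq:env} becomes a differential equation in $\Sigma^k$, $k\ge2$:
\begin{equation}\label{eq:ODE}
i\dot\ff=\Lambda|\det Q(t)|^{-1}\Nc_{O(t)}(\ff),
\end{equation}
with $\ff(0)=f$, $f_\iota$ and $f_{-\iota}$, respectively. For fixed $\eps$, its
coefficients are continuous up to $t=0$. This gives uniqueness and local
existence for a given trace. By \eqref{eq:tame} and
Lemma~\ref{lem:Iwasawa}, a solution persists in $\Sch$ as long as
$\int\|u\|_{L^\infty}^2dt$ is finite. For $u_{-\iota}$, the matrix in
\eqref{eq:ODE} is
\[
Q^\eps=A+\iota LB\Omega+iB,
\]
where $A$ and $B$ are those of the index $j=-\iota$.

\begin{proposition}\label{prop:env}
For small $\eps$, $u_{-\iota}$ exists on $(0,T]$. For each of the three
envelopes, $\ff$ is bounded in every $\Sigma^k$, and $\int|\det Q|^{-1}dt$ is
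bounded, uniformly in $\eps$.
\end{proposition}

For $u^{\rm in}$ and $u_\iota$, and for $u_{-\iota}$ if $\Omega=0$, equation
\eqref{eq:ODE} does not depend on $\eps$, and the claim is contained in
Assumption~\ref{hyp:env}. Suppose now $\Omega\ne0$. Outside the stigmatic
case, we shall prove
\begin{equation}\label{eq:small}
\int_0^T|\det Q^\eps(t)|^{-1}dt\lesssim\frac{\ln L}{L}.
\end{equation}
By \eqref{eq:tame} and a continuity argument, $\ff$ then exists on $[0,T]$,
and $\|\ff(t)-f_{-\iota}\|_{\Sigma^k}\lesssim(\ln L)/L$. This gives
Proposition~\ref{prop:env} in that case, and Theorem~\ref{thm:lens}(1).

\subsection{The case where $\Omega$ has rank one}

Write $\Omega=\gamma ee^T$, with $\gamma>0$ and $|e|=1$. The matrix $Q=A+iB$ is
independent of $\eps$, continuous and invertible on $[0,T]$, and
\[
\det Q^\eps=(1+\iota\gamma L\zeta)\det Q,\qquad\zeta(t)=e^TQ^{-1}Be .
\]
The flow \eqref{eq:flow} is symplectic, so $Q^T\dot Q=\dot Q^TQ$ and
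$Q^T\dot B-\dot Q^TB=\Id$. Hence
\[
\frac d{dt}(Q^{-1}B)=Q^{-1}Q^{-T}(Q^T\dot B-\dot Q^TB)=Q^{-1}Q^{-T},
\]
and $\zeta\in C^1([0,T])$. Let $M=(QQ^*)^{-1}$, which is real and positive
definite. From $Q^{-1}=Q^*M$, we get
\[
\IM\zeta=-MBe\cdot Be,\qquad Q^{-T}e=M(A-iB)e .
\]
If $\zeta(t)=0$, then $B(t)e=0$, the nonzero vector $Q^{-T}e$ is real, and
$\dot\zeta(t)=|Q^{-T}e|^2>0$. So $\zeta$ has finitely many zeros, and
$\RE\zeta$ can be used as a variable near each of them.

The singular values of $Q^\eps$ are those of the rectangular matrix
$(A+\iota LB\Omega\ \ B)$. It is the product of $(A\ B)$ and of a shear whose
inverse has norm $\O(L)$, so $|\det Q^\eps|\gtrsim L^{-d}$. A fixed small
neighborhood of a zero of $\zeta$ thus contributes to \eqref{eq:small} at
most
\[
C\int_{-1}^1\frac{dp}{\max(|1+\iota\gamma Lp|,L^{-d})}\lesssim\frac{\ln L}L .
\]
Elsewhere, $|\det Q^\eps|\gtrsim L$. This proves \eqref{eq:small}.

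\subsection{The case where $\Omega$ has rank two}

Here $d=3$. Choose coordinates such that $\Omega=\diag(\gamma_1,\gamma_2,0)$.
Iterating \eqref{eq:flow}, we find, as $t\to0^+$,
\begin{equation}\label{eq:AB}
\begin{aligned}
A&=\Id-j(t\ln t-t)\Omega+\O(t^2\ln^2t),\\
B&=t\,\Id-\tfrac j2t^2\Omega+\O(t^3\ln^2t).
\end{aligned}
\end{equation}
By Assumption~\ref{hyp:env}(2), $|\det B|$ is comparable to $t^3$ on $(0,T]$.
We can write $Q^\eps=B(K^\eps+i)$, where $K^\eps=B^{-1}A+\iota L\Omega$ is real
symmetric. As $j=-\iota$,
\begin{equation}\label{eq:K}
K^\eps=\diag(k_1,k_2,1/t)+E(t),\qquad
k_l=\frac1t+\iota\gamma_l\Bigl(L+\ln t-\frac32\Bigr),
\end{equation}
where $E$ is symmetric, independent of $\eps$, bounded on $(0,T]$, and tends
to zero with $t$. Adding $E$ moves the eigenvalues by at most $\|E\|$. So
$|\det Q^\eps|$ is comparable to $t^2\<k_1\>\<k_2\>$, and with $p=1/t$,
\[
\int_0^T\frac{dt}{|\det Q^\eps|}\lesssim
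\int_{1/T}^\infty\frac{dp}{\<k_1\>\<k_2\>}.
\]
If $\iota=+$, then $k_l\gtrsim p+L$, and the integral is $\O(1/L)$. If
$\iota=-$, then $\partial_pk_l\ge1$, and $k_l$ vanishes at a point
$p_l=\gamma_lL+\O(\ln L)$. Thus $|k_l|\ge|p-p_l|$. The integral is
$\O((\ln L)/L)$ if $\gamma_1\ne\gamma_2$, which completes the proof of
\eqref{eq:small}. It is $\O(1)$ if $\gamma_1=\gamma_2$.

There remains the stigmatic case: $\iota=-$, $\gamma_1=\gamma_2=\gamma$, and
$k_1=k_2=k$. We take $\tau=\operatorname{arccot}k(t)\in(0,\pi)$ as a new time.
It increases from $0$, and
\[
\frac{d\tau}{dt}=\frac{1+\gamma t}{t^2(1+k^2)} .
\]
In Lemma~\ref{lem:Iwasawa}, we choose $G=B(1+(K^\eps)^2)^{1/2}$ and
$O^\eps=\Theta(K^\eps)$, where $\Theta(k)=(k+i)/\<k\>$. Equation \eqref{eq:ODE}
becomes
\[
i\partial_\tau\ff=\Lambda c^\eps(\tau)\Nc_{O^\eps(\tau)}(\ff),\qquad
c^\eps=|\det Q^\eps|^{-1}\frac{dt}{d\tau}=\O(1).
\]
For fixed $t_1>0$, $\tau(t_1)\to\pi$ as $\eps\to0$. So for fixed
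$\tau\in(0,\pi)$, the corresponding time $t$ tends to zero, and so does
$E(t)$. The function $\Theta$ is Lipschitz on $\R$, hence on symmetric
$3\times3$ matrices. By \eqref{eq:AB} and \eqref{eq:K},
\[
c^\eps(\tau)\to1,\qquad O^\eps(\tau)\to O(\tau):=\diag(e^{i\tau},e^{i\tau},1).
\]
Up to a constant phase, $\Mc_{O(\tau)}=e^{-i\tau H_\perp}$. Therefore, with
$\varphi$ as in \eqref{eq:S}, $\ff^0=e^{i\tau H_\perp}\varphi$ solves
$i\partial_\tau\ff^0=\Lambda\Nc_{O(\tau)}(\ff^0)$. As long as
$\|\ff-\ff^0\|_{\Sigma^2}\le1$,
\[
\|(\ff-\ff^0)(\tau)\|_{\Sigma^2}\lesssim\int_0^\tau\|\ff-\ff^0\|_{\Sigma^2}d\tau'
+\int_0^{\tau(T)}\|c^\eps\Nc_{O^\eps}(\ff^0)-\Nc_{O}(\ff^0)\|_{\Sigma^2}d\tau' .
\]
The last integral tends to zero by dominated convergence. By Gronwall's
lemma, $\ff$ exists on $[0,\tau(T)]$, and $\ff-\ff^0\to0$ in $\Sigma^2$, uniformly
on that interval. The bounds in $\Sigma^k$ follow from \eqref{eq:tame}. Since
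$\ff^0(\pi)={\mathbf S}f_{-\iota}$, Proposition~\ref{prop:env} and
Theorem~\ref{thm:lens} are proved. \qed

\section{Consistency}\label{sec:consistency}

We now define the vector which replaces $\chi_j$. Let
$s_j(t)=g_j(t)/(h\sqrt r)$, and define $\eta_j(t,y)\in\R$ and $z_j(t,y)\in\C$ by
\begin{equation}\label{eq:etaz}
\sqrt r\,\Hc(\eta_j,z_j)=R_j^*\Bigl[\Bigl(\frac{w(x_j+hy)-w(x_j)}h+c
-\frac h2\,n_j\times\dot n_j\Bigr)\cdot\sigma\Bigr]R_j .
\end{equation}
The functions $\eta_j$, $z_j$ and their time derivatives are $\Op(1)$, and
\begin{equation}\label{eq:zrho}
\tfrac r2|z_j|^2=\rho_j+\Op(h),\qquad
(\eta_j,z_j)_{\mid t=0}=(\eta_0,z_0)+\Op(h).
\end{equation}
Since $|g_j|$ is comparable to $|t|$, $\<s_j\>^{-1}$ is comparable to $\mu$.
From now on, $m_j$ stands for $m_j(s_j,\eta_j,z_j)$. Lemma~\ref{lem:m} gives
\begin{equation}\label{eq:mclose}
m_j=e_j+\Op(\mu).
\end{equation}
Our substitute for $\chi_j$ is the unit vector
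\[
X_j(t,y)=e^{-ij\nu_0(y)\beta(t)}R_j(t)\,m_j .
\]

\begin{proposition}\label{prop:cons}
Let $I=[-T_0,0)$ and $j=\iota$, or $I=(0,T]$ and $j=\pm$. Let $u$ solve
$i\partial_tu+\frac12\Delta u=P_ju+F$ on $I$. Assume that for all $k$,
$\tilde u=e^{ij\nu_0\ln|t|}u$ is $\Ot(1)$ in $C(\bar I;\Sigma^k)$. Then the same
is true of $uX_j$, and
\begin{gather}
\|u(X_j-\chi_j)\|_{L^2}=\Ot(\mu),\label{eq:Xchi}\\
\bigl\|\Pc^\eps\Wc_j[uX_j]-\Wc_j[FX_j]\bigr\|_{L^1(I;H^1_\eps)}=\Ot(h).\label{eq:res}
\end{gather}
\end{proposition}

\begin{proof}
We drop the subscript $j$. We have $uX=\phi Rm$, with
\begin{equation}\label{eq:phi}
\phi=e^{-ij\nu_0\beta}u=e^{-ij\nu_0\ln(|t|+h/\sqrt r)}\tilde u .
\end{equation}
This gives the first claim, and \eqref{eq:Xchi} follows from
\eqref{eq:mclose} and \eqref{eq:weights}.

Call a function of $(t,y)$ negligible if its norm in $\Sigma^1$ is
$\O(\ell^N\beta)$ for some $N$, and write $\equiv$ for equality up to such
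functions. Since $\eps\nabla\Wc[U]=\Wc[(i\xi+h\nabla)U]$, \eqref{eq:weights}
shows that $\Wc$ maps negligible functions to $\Ot(h)$ in $L^1(I;H^1_\eps)$.

Let $\kappa=\sqrt r/h$. Definition \eqref{eq:etaz} is made so that
\[
\eps^{-1}R^*\bigl((w(x+hy)+hc)\cdot\sigma\bigr)R-iR^*\dot R=\kappa\Hc(s+\eta,z).
\]
In particular $\kappa(s+\eta)=\eps^{-1}n\cdot(w(x+hy)+hc)$. Using
$\dot\xi=-\nabla_x\lambda(t,x)$ and the definition of $S$, we obtain the exact
identity $\Pc^\eps\Wc[\phi Rm]=\Wc[R(T_1+T_2+T_3)]$, where
\begin{align*}
T_1&=\bigl(i\partial_t\phi+\tfrac12\Delta\phi-\Pi^\eps\phi\bigr)m,\\
T_2&=\phi\,\bigl(i\partial_tm-\kappa(\Hc(s+\eta,z)-j(s+\eta))m\bigr),\\
T_3&=\nabla\phi\cdot\nabla_ym+\tfrac12\phi\,\Delta_ym,
\end{align*}
and
\begin{align*}
\Pi^\eps&=\eps^{-1}\bigl(\lambda(t,x+hy)-\lambda(t,x)-h\nabla_x\lambda(t,x)\cdot y\bigr)\\
&=\tfrac12\nabla_x^2\lambda(t,x)y\cdot y+\Op(h).
\end{align*}
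By \eqref{eq:mclose}, $T_3\equiv0$. In $T_2$, the derivatives of $m$ through
$\eta$ and $z$ are $\Op(\mu)$. Moreover $\dot s-\kappa=\O(|t|/h)=\O(|s|)$, and
$\partial_sm=\Op(\<s\>^{-2})$. Hence $\partial_tm=\kappa\partial_sm+\Op(\mu)$, and
by \eqref{eq:m} and \eqref{eq:zrho},
\[
T_2\equiv-j\sgn(t)\frac{\kappa|z|^2}{2(1+|s|)}\phi m
\equiv-j\sgn(t)\frac{\rho}{|g|+h\sqrt r}\,\phi m .
\]
In $T_1$, the terms where a space derivative falls on $e^{-ij\nu_0\beta}$
contain a factor $\beta$ or $\beta^2$, and are negligible. So
\[
T_1\equiv e^{-ij\nu_0\beta}Fm+j\Bigl(\frac\rho g+\nu_0\dot\beta\Bigr)\phi m .
\]
As $r\nu_0=\rho(0,y)$, the total coefficient of $\phi m$ in $T_1+T_2$ is
\[
j\sgn(t)\,h\sqrt r\left(\frac{\rho(t,y)}{|g|(|g|+h\sqrt r)}
-\frac{\rho(0,y)}{r|t|(r|t|+h\sqrt r)}\right).
\]
Each of the two terms, with the prefactor, is $\Op(\mu/|t|)$. Since
$|g|=r|t|(1+\O(t))$ and $\rho(t,y)-\rho(0,y)=\Op(|t|)$, their difference is
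$\Op(\mu)$. Therefore $R(T_1+T_2+T_3)\equiv FX$, which proves \eqref{eq:res}.
\end{proof}

\section{Superposition}\label{sec:sup}

For $t>0$, the two packets interact. Let $\delta(t)=(x_+(t)-x_-(t))/h$. If
$y$ is the variable of the packet $j$, that of the other packet is
$y+j\delta$. As in the superposition principles of \cite{CF1,CF2}, we
estimate the duration of the overlap, and use the conservation of the
classical energy to control the encounters. Here the trajectories are in
addition tangent at $t=0$.

\begin{lemma}\label{lem:overlap}
For every $N$, $\int_0^T\ell^N\<\delta\>^{-2}dt=\Ot(h^{1/2})$.
\end{lemma}

\begin{proof}
We have $x_+-x_-=-t^2dw(0)^T\omega+\O(t^3)$, and $dw(0)^T\omega\ne0$ because
its scalar product with $\xi_0$ is $r$. So $|\delta|\gtrsim t^2/h$ near $t=0$,
and this region contributes $\Ot(h^{1/2})$. The energy
$\frac12|\xi_j|^2+v(x_j)+jg_j$ is independent of $t$ and of $j$. If
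$x_+(t)=x_-(t)$ for some $t\in(0,T]$, then
$|\xi_-|^2-|\xi_+|^2=4|w(x_+)|>0$. The remaining zeros of $x_+-x_-$ are thus
simple and finite in number, and the rest of the interval contributes
$\Ot(h)$.
\end{proof}

Set $F_j(t,y)=|u_{-j}(t,y+j\delta)|^2u_j(t,y)$. We have
$\<\delta\>\le2\<y\>\<y+j\delta\>$, so Proposition~\ref{prop:env} yields
\begin{equation}\label{eq:Fj}
\|F_j(t)\|_{\Sigma^k}\lesssim\ell^{N_k}\<\delta\>^{-2}.
\end{equation}
We define the corrected envelope $\hat u_j$, with the same trace as $u_j$,
by
\[
i\partial_t\hat u_j+\tfrac12\Delta\hat u_j
=P_j\hat u_j+\Lambda|\hat u_j|^2\hat u_j+\Lambda F_j .
\]
Write $\hat u_j=\Uc\hat\ff$ and $u_j=\Uc\ff$, as in \S\ref{sec:ODE}. Then
$\hat\ff$ solves \eqref{eq:ODE} with the source $\Lambda\Uc^{-1}F_j$. By
\eqref{eq:Fj} and Lemma~\ref{lem:overlap}, this source is $\Ot(h^{1/2})$ in
$L^1([0,T];\Sigma^k)$. Proposition~\ref{prop:env}, \eqref{eq:tame} and
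Gronwall's lemma show that $\hat\ff$ exists on $[0,T]$, and that for all $k$,
\begin{equation}\label{eq:hat}
\sup_{[0,T]}\|\hat\ff-\ff\|_{\Sigma^k}=\Ot(h^{1/2}).
\end{equation}
In particular, Proposition~\ref{prop:cons} applies to $\hat u_\pm$, as it
does to $u^{\rm in}$. Our approximate solution is
\[
\Phi=\Wc_\iota[u^{\rm in}X_\iota]\quad(t<0),\qquad
\Phi=\Phi_++\Phi_-,\quad\Phi_j=\Wc_j[\hat u_jX_j]\quad(t>0).
\]

\begin{proposition}\label{prop:Phi}
For $t\ne0$, let $\Ec=\Pc^\eps\Phi-\Lambda\eps^{d/2}|\Phi|^2\Phi$. Then
\begin{gather}
\int_{-T_0}^T\eps^{d/2}\|\Phi\|^2_{W^{1,\infty}_\eps}dt=\O(1),\label{eq:Phi1}\\
\int_{-T_0}^T\|\Ec\|_{H^1_\eps}dt=\Ot(h),\qquad
\|\Phi(0^+)-\Phi(0^-)\|_{H^1_\eps}=\Ot(h).\label{eq:Phi2}
\end{gather}
\end{proposition}

\begin{proof}
For each of the three packets, $|X_j|=1$ and Lemma~\ref{lem:Iwasawa} give
\[
\eps^{d/4}\|\Wc_j[uX_j]\|_{W^{1,\infty}_\eps}
\lesssim\|u\|_{L^\infty}+h\|uX_j\|_{\Sigma^3}\lesssim|\det Q|^{-1/2}+1 .
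\]
So \eqref{eq:Phi1} follows from Proposition~\ref{prop:env}.

For $t<0$, the bound on $\Ec$ is \eqref{eq:res}. For $t>0$, define
$\hat F_j$ like $F_j$, with $\hat u_\pm$ in place of $u_\pm$. Up to the errors
in \eqref{eq:res}, $\Ec$ equals
\[
\Lambda\sum_{j=\pm}\Wc_j[(F_j-\hat F_j)X_j]
-2\Lambda\eps^{d/2}\RE(\Phi_+,\Phi_-)_{\C^2}\,\Phi .
\]
By \eqref{eq:hat}, we have
$\|(F_j-\hat F_j)X_j\|_{\Sigma^1}\lesssim h^{1/2}\ell^N\<\delta\>^{-2}$, and the
integral of this quantity is $\Ot(h)$.

For the last term, we use that the polarizations are almost orthogonal
where the packets overlap. As $(n_j\cdot\sigma)\chi_j=j\chi_j$,
\[
2|(\chi_+,\chi_-)_{\C^2}|\le|n_+-n_-|\lesssim
\min\Bigl(1,\frac{|x_+-x_-|}{t}\Bigr)\lesssim\mu\<\delta\>.
\]
The factor $\<\delta\>$ is absorbed by the decay of the two envelopes, as in
\eqref{eq:Fj}. By \eqref{eq:mclose}, replacing $R_jm_j$ by $\chi_j$ costs
$\Op(\mu)$. The rapid phase of $(\Phi_+,\Phi_-)_{\C^2}$ has gradient
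$\O(1/\eps)$. In view of \eqref{eq:phi}, we get
$\eps^{d/2}\|(\Phi_+,\Phi_-)_{\C^2}\|_{W^{1,\infty}_\eps}=\Ot(\mu)$. Since
$\|\Phi\|_{H^1_\eps}=\O(1)$ and $\int\mu\,dt=\Ot(h)$, the bound on $\Ec$ follows.

At $t=0$, the operators $\Wc_\pm$ coincide, $R_\pm=R_0$, and
$\ln(h/\sqrt r)=-L/2$. By \eqref{eq:phi}, \eqref{eq:zrho} and the choice of
the traces, the amplitude of $\Phi(0^+)-\Phi(0^-)$ is, up to $\Ot(h)$ in
$\Sigma^1$,
\[
e^{i\iota L\nu_0/2}f\,R_0\Bigl(a\,m_\iota(0^+)
+b_\iota e^{i\iota\eta_0^2}m_{-\iota}(0^+)-m_\iota(0^-)\Bigr),
\]
where all the functions are evaluated at $(\eta_0,z_0)$. This vanishes by
\eqref{eq:connection}.
\end{proof}

\section{Stability and end of the proof}\label{sec:stab}

The following argument is a bootstrap in $H^1_\eps$, as in \cite{CF2}, with
the Gagliardo--Nirenberg inequality replaced by
Proposition~\ref{prop:Str}.

\begin{proposition}\label{prop:stab}
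Let $I=[t_0,t_1]$ be fixed, and let $\Phi\in C(I;\Sch)$ satisfy
\[
\Pc^\eps\Phi=\Lambda\eps^{d/2}|\Phi|^2\Phi+\Ec,\qquad
\int_I\eps^{d/2}\|\Phi\|_{W^{1,\infty}_\eps}^2dt=\O(1).
\]
Suppose that $\psi^\eps(t_0)\in H^2$, and that
\[
\varrho:=\|\psi^\eps(t_0)-\Phi(t_0)\|_{H^1_\eps}+\|\Ec\|_{L^1(I;H^1_\eps)}
=o(\eps^{3d/20}).
\]
Then for small $\eps$, \eqref{eq:NLS} has a unique solution
$\psi^\eps\in C(I;H^2)$ with this datum, and
$\sup_I\|\psi^\eps-\Phi\|_{H^1_\eps}\lesssim\varrho$.
\end{proposition}

\begin{proof}
The linear flow preserves $H^2$, because the derivatives of $V^\eps$ are
bounded, and $H^2$ is an algebra. So there is a unique local solution. By
Moser's inequality, it persists as long as $\int\|\psi^\eps\|_{L^\infty}^2dt$
is finite. The difference $\theta=\psi^\eps-\Phi$ solves
\[
\Pc^\eps\theta=F,\qquad
\Pc^\eps(\eps\nabla\theta)=\eps\nabla F+(\nabla V^\eps)\theta,
\]
where $F=\Lambda\eps^{d/2}(|\psi^\eps|^2\psi^\eps-|\Phi|^2\Phi)-\Ec$ satisfies
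\[
\|F\|_{H^1_\eps}\lesssim\eps^{d/2}\bigl(\|\Phi\|^2_{W^{1,\infty}_\eps}
+\|\theta\|^2_{L^\infty}\bigr)\|\theta\|_{H^1_\eps}+\|\Ec\|_{H^1_\eps}.
\]
Consider an interval $I'=[t_0,t]$ on which
\begin{equation}\label{eq:boot}
\eps^{d/4}\|\theta\|_{L^2(I';L^\infty)}\le1 .
\end{equation}
The $L^2$ estimate and Gronwall's lemma give
\[
\|\theta\|_{L^\infty(I';H^1_\eps)}+\|F\|_{L^1(I';H^1_\eps)}\lesssim\varrho .
\]
We apply Proposition~\ref{prop:Str} with $q=5$ and $p=20/(3d)>2$. With
Duhamel's formula and Minkowski's inequality, it yields
$\|\theta\|_{L^p(I';W^{1,5}_\eps)}\lesssim\eps^{-d/5}\varrho$. Since
$\|\theta\|_{L^\infty}\lesssim\eps^{-d/5}\|\theta\|_{W^{1,5}_\eps}$,
\[
\eps^{d/4}\|\theta\|_{L^2(I';L^\infty)}\lesssim\eps^{-3d/20}\varrho=o(1).
\]
By continuity, for small $\eps$, the solution exists and \eqref{eq:boot}
holds on all of $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
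At $t=-T_0$, we have $X_\iota-\chi_\iota=\Op(h)$, so
$\|\psi^\eps-\Phi\|_{H^1_\eps}=\O(h)$ at that time. As $3d/20\le9/20<1/2$,
Proposition~\ref{prop:Phi} allows us to apply
Proposition~\ref{prop:stab}, first on $[-T_0,0]$ and then on $[0,T]$. We
obtain the existence of $\psi^\eps$, and
\[
\sup_{t\in[-T_0,T]\setminus\{0\}}\|\psi^\eps(t)-\Phi(t)\|_{H^1_\eps}=\Ot(\sqrt\eps).
\]
By \eqref{eq:Xchi}, replacing $X_j$ by $\chi_j$ costs $\Ot(\mu)$ in $L^2$. By
\eqref{eq:hat}, replacing $\hat u_j$ by $u_j$ costs $\Ot(\eps^{1/4})$.
\end{proof}

\appendix

\section{The classical trajectories}\label{app:traj}

We prove Lemma~\ref{lem:traj}. Let $x$ be close to $t\mapsto t\xi_0$ in
$C^1([-\tau,\tau])$, with $x(0)=0$ and $\tau$ small. The function
\[
\tilde w(t)=\frac{w(x(t))}{t}=\int_0^1dw(x(\theta t))\,\dot x(\theta t)\,d\theta
\]
is close to $r\omega$, and the map $x\mapsto\tilde w$ is Lipschitz from $C^1$ to
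$C^0$. The equation reads
\[
\ddot x=-\nabla v(x)-j\,dw(x)^T\tilde w/|\tilde w| .
\]
After two integrations, it defines a contraction in $C^1$ for small $\tau$.
If $x\in C^k$, the right hand side is $C^{k-1}$, so the fixed point is
smooth. Finally, $g_j=t|\tilde w|$ and $n_j=\tilde w/|\tilde w|$.

\section{Global existence of the envelopes}\label{app:global}

We prove Lemma~\ref{lem:global} by adapting the argument of \cite{Ca3} to
\eqref{eq:tilde}, on an interval which may contain $t=0$. By
\S\ref{sec:ODE}, it suffices to bound $\int\|\tilde u\|^2_{L^\infty}dt$ a
priori for a solution with values in $\Sch$. The mass is conserved. Let
\[
{\mathbf E}=\tfrac12\|\nabla\tilde u\|_{L^2}^2+\tfrac12\|y\tilde u\|_{L^2}^2
+\tfrac\Lambda2\|\tilde u\|_{L^4}^4+C_0 .
\]
For a suitable $C_0$ depending on the mass, $\mathbf E$ controls
$\|\tilde u\|_{\Sigma^1}^2+|\Lambda|\|\tilde u\|_{L^4}^4$. This is clear if
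$\Lambda\ge0$. If $d=1$, it follows from
$\|\tilde u\|_{L^4}^4\lesssim\|\tilde u\|_{L^2}^3\|\nabla\tilde u\|_{L^2}$. The
operator $\tilde H_j+\frac12\Delta$ is the sum of a symmetrized derivative
along an affine vector field and of a real potential of degree two, with
coefficients $\O(1+\ln^2|t|)$. The free cubic equation conserves the sum of
the first and third terms of $\mathbf E$. Integrations by parts then give
$|\dot{\mathbf E}|\lesssim(1+\ln^2|t|){\mathbf E}$, and $\tilde u$ is bounded in
$\Sigma^1$.

By \eqref{eq:flow}, the block $B$ of the flow from $t'$ to $t$ is
$(t-t')(\Id+o(1))$, uniformly as $|t-t'|\to0$. The kernel of
$\tilde\Uc_j(t)\tilde\Uc_j(t')^*$ has modulus $(2\pi)^{-d/2}|\det B|^{-1/2}$. So
the usual dispersive estimate holds on short intervals $I$, and with it
the Strichartz estimates \cite{KT}. We apply them to $\tilde u$ and
$\nabla\tilde u$, with the pair $(8/d,4)$. The commutator
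$[\nabla,\tilde H_j]\tilde u$ is bounded in $L^1(I;L^2)$, and H\"older's
inequality gives
\[
\|\tilde u\|_{L^{8/d}(I;W^{1,4})}\le C+C|I|^{1-d/4}
\|\tilde u\|^2_{L^\infty(I;L^4)}\|\tilde u\|_{L^{8/d}(I;W^{1,4})}.
\]
The last term is absorbed on intervals of fixed length. Since
$W^{1,4}\subset L^\infty$ and $8/d\ge2$, this is the required bound.

For \eqref{eq:S} with $\Lambda\ge0$, the same argument applies in dimension
two, on each slice $y_3={\rm const}$. With \eqref{eq:tame}, it bounds
$\varphi(\tau,\cdot,y_3)$ in $\Sigma^2(\R^2)$, uniformly in $y_3$. So $\varphi$ is
bounded in $L^\infty(\R^3)$, and by \eqref{eq:tame} it remains in
$\Sch(\R^3)$ on $[0,\pi]$.

\section{Strichartz estimates without a gap}\label{app:Strichartz}

Let $U^\eps(t)=\exp\bigl(-\frac{it}\eps(-\frac{\eps^2}2\Delta+V^\eps)\bigr)$.
Deriving estimates with a loss from dispersion on short intervals is a
well-known device \cite{BGT}. The exponent $4/(3p)$ below also appears for
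Lipschitz metrics \cite{BSS}.

\begin{proposition}\label{prop:Str}
Under Assumption~\ref{hyp:V}$(1)$,
\[
\|U^\eps(t)\|_{L^1\to L^\infty}\lesssim(\eps|t|)^{-d/2},\qquad0<|t|\le\eps^{1/3}.
\]
If $I$ is a bounded interval, $p>2$ and $2/p=d(1/2-1/q)$, then
\[
\|U^\eps(\cdot)\phi\|_{L^p(I;L^q)}\lesssim\eps^{-4/(3p)}\|\phi\|_{L^2}.
\]
\end{proposition}

\begin{proof}
By duality, we may take $t>0$. In the variable $X=x/\sqrt{\eps t}$, we have
$U^\eps(t)=e^{-iH}$, where
\[
H=-\tfrac12\Delta+W,\qquad W(X)=t\eps^{-1}V^\eps(\sqrt{\eps t}\,X).
\]
All the derivatives of $W$ of order at least one are
$\O(t^{3/2}\eps^{-1/2})=\O(1)$. We must show that the kernel of $e^{-iH}$ is
uniformly bounded.

For $0\le\tau\le1$, the unitary operator $M(\tau)=e^{-i\tau\Delta/2}e^{-i\tau H}$
preserves $\Sch$, and
\[
i\partial_\tau M=W_\tau M,\qquad W_\tau=e^{-i\tau\Delta/2}We^{i\tau\Delta/2}.
\]
The commutator of $W_\tau$ with $X_k$ or $D_k$ is $(\partial_kW)_\tau$, times a
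number of modulus at most one. Let $M'$ be an iterated commutator of $M$
with such operators, of order $n\ge1$. Then $M'(0)=0$, and
$(i\partial_\tau-W_\tau)M'$ is a sum of commutators of $M$ of order less than
$n$, multiplied on the left by bounded operators. By induction and
Duhamel's formula, all these commutators are uniformly bounded on $L^2$.

Beals's theorem (\cite{Bea}, \cite[Chapter~8]{Zwo}) states that an operator
with this property is pseudodifferential, with a symbol $b$ which is
bounded together with all its derivatives. Each of these bounds is
controlled by finitely many commutator norms. We apply it to the entries
of $M(1)$, in the right quantization. The kernel of
$e^{-iH}=e^{i\Delta/2}M(1)$ is then the oscillatory integral
\[
(2\pi)^{-d}\int e^{i(X-X')\cdot\xi-i|\xi|^2/2}\,b(X',\xi)\,d\xi .
\]
Outside the unit ball centered at $X-X'$, each integration by parts gains
a factor $|\xi-X+X'|^{-1}$. So the kernel is bounded, and the first
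estimate is proved.

The $TT^*$ argument \cite{KT} now gives
$\|U^\eps(\cdot)\phi\|_{L^p(I';L^q)}\lesssim\eps^{-1/p}\|\phi\|_{L^2}$ whenever
$|I'|\le\eps^{1/3}$. We sum the $p$-th powers over $\O(\eps^{-1/3})$ such
intervals.
\end{proof}

\end{document}
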